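\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A short proof of local stationarity]{A short proof of local stationarity in exponential last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{local stationarity, corner growth model, last passage percolation, Burke property, Poincar\'e inequality}
\subjclass[2010]{60K35, 60K37}

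\begin{abstract}
We study exponential last passage times from the origin to a box of side $cN^{2/3}$ at distance of order $N$. Bal\'azs, Busani and Sepp\"al\"ainen proved that the joint law of their increments is within $Cc^{3/8}$ of the stationary law in total variation. We give a short, self-contained proof with the bound $Cc^{1/2}$. It uses neither Busemann functions nor queues. Instead we show that\\
1) the increments along an antidiagonal have an explicit density with respect to the stationary law, and the partial derivatives of this density are ordered;\\
2) this order bounds the total variation distance in terms of the fraction of positive increments on the two sides of the box.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Last passage percolation (LPP) with exponential weights is one of the basic growth models in the KPZ universality class. It has a family of stationary versions, indexed by a density $\rho\in(0,1)$, whose increments along a down-right path are independent. The increments of the point to point model are not independent, and at distance $N$ from the origin their correlations become visible on the spatial scale $N^{2/3}$.

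\emph{Local stationarity} says that below this scale the two models can hardly be told apart. It was proved by Bal\'azs, Busani and Sepp\"al\"ainen \cite[Theorem 2.1]{BBS}: in a box of side $cN^{2/3}$ at $(N,N)$, the point to point increments and the stationary increments of density $\frac12$ are at total variation distance at most $Cc^{3/8}$. The purpose of this paper is to give a simpler proof of that theorem. The proof also improves the bound to $Cc^{1/2}$.

The argument of \cite{BBS} has two parts.
\begin{enumerate}
\item\label{p1} The point to point increments are trapped between those of two stationary models with nearby densities. This rests on the Burke property of Bal\'azs, Cator and Sepp\"al\"ainen \cite{BCS}, on a comparison in the manner of Cator and Pimentel \cite{CP}, and on an exit point bound.
\item\label{p2} The two stationary models are shown to agree on the whole box with high probability. For this they are realized as Busemann functions. A theorem of Fan and Sepp\"al\"ainen \cite{FS} identifies their joint law in terms of a stationary queue, and the idle time of that queue is estimated in heavy traffic.
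\end{enumerate}
Busani and Ferrari \cite{BF} extended the agreement to a much longer region and obtained the error $Cc^{1/2}\log(1/c)$ for large $N$, again through the joint law of \cite{FS}. Bates, Emrah, Martin, Sepp\"al\"ainen and Sorensen \cite{BEMSS} later found another description of that joint law, using permutation invariance and inhomogeneous Busemann functions. Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} gave a short proof of optimal exit point bounds. With Part (\ref{p1}) alone they obtained rates of convergence for the increments, in a metric weaker than total variation.

We keep the three elementary inputs of Part (\ref{p1}) and dispense with Part (\ref{p2}). The starting point is that the point to point model and the stationary model differ only in the rates of the weights on the axes, so their likelihood ratio is explicit. We project this ratio on the increments along an antidiagonal, by the time reversal of \cite{BCS}. The result is a density $f$ that satisfies
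\[
\partial_1\log f\ \ge\ \partial_2\log f\ \ge\ \partial_3\log f\ \ge\ \cdots .
\]
Hence a derivative inside a window is bounded above by the derivatives to the left of the window, and below by those to the right. Integration by parts turns the outside derivatives into the signs of the increments, and the fraction of positive signs is $\rho+O(N^{-1/3})$ by the tools of Part (\ref{p1}). So each coordinate of the window contributes $O(N^{-2/3})$ to the Fisher information. There are $O(cN^{2/3})$ coordinates, and the Poincar\'e inequality gives the theorem.

These steps have relatives elsewhere. Monotonicity of a density relative to a bridge is familiar from the Gibbs property of line ensembles of Corwin and Hammond \cite{CH}. Random walks reweighted by the exponential of a minimum, as in \eqref{eq:f} below, describe the stationary measures of LPP on a strip in the work of Barraquand, Corwin and Yang \cite{BCY}. Deducing local equilibrium from a small Fisher information goes back to Guo, Papanicolaou and Varadhan \cite{GPV}, and Gu and Quastel \cite{GQ} used integration by parts to prove that Brownian motion is invariant for the KPZ equation. No result of these four papers is needed here.

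The new part of the argument consists of Lemma \ref{lem:f} and Proposition \ref{prop:tv}. The known facts about LPP that we use, and the Poincar\'e inequality, are proved in full in the appendices.

\medskip\noindent
{\bf Notation and terminology.}
We write $e_1=(1,0)$, $e_2=(0,1)$ and $[t]=\{1,\dots,t\}$. For a point $x$, $|x|$ is its $\ell^1$-norm, and for a finite set $A$, $|A|$ is its cardinality. Points are ordered coordinatewise, and $[x,y]=\{z:x\le z\le y\}$. For a vector $s$ we put $s_K=(s_i)_{i\in K}$. Up-right paths take steps $e_1,e_2$ and down-right paths take steps $e_1,-e_2$. $\mathrm{Exp}(\lambda)$ is the exponential law of rate $\lambda$.

\section{Main results}

Let $\{\omega_x\}_{x\in\Z^2_{\ge0}}$ be independent $\mathrm{Exp}(1)$ weights. The last passage time from the origin to $x\in\Z^2_{\ge0}$ is
\begin{equation}\label{eq:G}
G_x=\max_{\pi}\sum_{y\in\pi}\omega_y ,
\end{equation}
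where $\pi$ ranges over the up-right paths from $0$ to $x$. The maximizing path is a.s.\ unique and is called the geodesic.

For $a,b\in(0,1]$, define $G^{a,b}$ as in \eqref{eq:G} after setting the weight at the origin to zero, dividing the weights on the $e_1$-axis by $a$, and dividing those on the $e_2$-axis by $b$. Then $G^{1,1}=G-\omega_0$ has the same increments as $G$. The \emph{stationary LPP} of density $\rho\in(0,1)$ is $G^\rho=G^{1-\rho,\rho}$.

A direction $\xi\in(0,\infty)^2$ determines a density $\rho=\rho(\xi)\in(0,1)$ through
\begin{equation}\label{eq:char}
\frac{\xi_1}{(1-\rho)^2}=\frac{\xi_2}{\rho^2}.
\end{equation}
Let $\widehat R^c=[N\xi-cN^{2/3}\xi,\,N\xi]\cap\Z^2$, let $\cE(\widehat R^c)$ be its set of directed nearest neighbour edges, and put
\[
H^{N,c}=\big(G_y-G_x\big)_{(x,y)\in\cE(\widehat R^c)},\qquad
H^{\rho,N,c}=\big(G^\rho_y-G^\rho_x\big)_{(x,y)\in\cE(\widehat R^c)} .
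\]

\begin{theorem}\label{thm:main}
Let $\xi\in(0,\infty)^2$ and $\rho=\rho(\xi)$. There is a constant $C(\xi)<\infty$ such that, for all $N\ge1$ and $0<c\le1$,
\begin{equation}\label{eq:main}
\dTV\big(H^{N,c},H^{\rho,N,c}\big)\le C(\xi)\,c^{1/2}.
\end{equation}
\end{theorem}

Equivalently, the two families of increments can be coupled so that they agree on every edge of the box with probability at least $1-C(\xi)c^{1/2}$. As $c^{1/2}\le c^{3/8}$, the case $\xi=(1,1)$, $\rho=\frac12$ contains \cite[Theorem 2.1]{BBS}. General $\xi$ gives the version for all densities mentioned there. For a box of fixed size the bound is $O(N^{-1/3})$.

Like \cite[Theorem 2.1]{BBS}, Theorem \ref{thm:main} is a statement about laws. The results of \cite{BBS,BF} on the agreement of geodesics in a common environment are separate statements, which we do not reprove.

\section{Preliminaries}\label{sec:pre}

The three lemmas of this section are known. Their proofs are in Appendix \ref{app:lpp}.

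\medskip\noindent
{\bf Stationary LPP.}
Off the axes, $G$ and all the processes $G^{a,b}$ obey the same recursion
\begin{equation}\label{eq:rec}
G_x=\omega_x+G_{x-e_1}\vee G_{x-e_2},\qquad x\in\Z^2_{>0}.
\end{equation}
The \emph{dual weights} of $G^\rho$ are
\begin{equation}\label{eq:dual}
\check\omega_x=\big(G^\rho_{x+e_1}\wedge G^\rho_{x+e_2}\big)-G^\rho_x,\qquad x\in\Z^2_{\ge0}.
\end{equation}
Let $\cY$ be a down-right path in $\Z^2_{\ge0}$ from the $e_2$-axis to the $e_1$-axis. The region below it is
\[
\cG_-=\{x\in\Z^2_{\ge0}: x+j(e_1+e_2)\in\cY\text{ for some }j\ge1\}.
\]

\begin{lemma}[Burke property \cite{BCS}]\label{lem:burke}
The increments $G^\rho_{x+e_i}-G^\rho_x$ over the edges $\{x,x+e_i\}$ of $\cY$ and the dual weights $\{\check\omega_x\}_{x\in\cG_-}$ are mutually independent. Horizontal increments are $\mathrm{Exp}(1-\rho)$, vertical increments are $\mathrm{Exp}(\rho)$, and dual weights are $\mathrm{Exp}(1)$.
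\end{lemma}

\noindent
{\bf Increments on an antidiagonal.}
Given an integer $t\ge1$, let $z_k=(k,t-k)$ for $0\le k\le t$, and set
\[
X_k=G_{z_k}-G_{z_{k-1}},\qquad X^\rho_k=G^\rho_{z_k}-G^\rho_{z_{k-1}},\qquad k\in[t].
\]
Let $\mu_\rho$ be the law of $I-J$, where $I\sim\mathrm{Exp}(1-\rho)$ and $J\sim\mathrm{Exp}(\rho)$ are independent. Its density $\varphi$ and its mass on the positive half-line are
\begin{equation}\label{eq:mu}
\varphi(s)=\rho(1-\rho)\,e^{\rho s-s^+},\qquad \mu_\rho(0,\infty)=\rho .
\end{equation}
Apply Lemma \ref{lem:burke} to the staircase $z_0,z_0+e_1,z_1,z_1+e_1,\dots,z_t$. Each $X^\rho_k$ is a horizontal increment minus the next vertical one, so
\begin{equation}\label{eq:iid}
X^\rho=(X^\rho_k)_{k\in[t]}\ \text{ has law }\mu_\rho^{\otimes t}\text{ and is independent of }\{\check\omega_x\}_{|x|<t}.
\end{equation}

\noindent
{\bf Exit points.}
We need only the sign of the exit point of a stationary geodesic. For $\lambda\in(0,1)$ and $x\ne0$, write $Z^\lambda_x>0$ if the geodesic of $G^\lambda_x$ begins with the step $e_1$, and $Z^\lambda_x<0$ if it begins with $e_2$.

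\begin{lemma}[Comparison lemma \cite{CP}]\label{lem:comp}
Let $\lambda\in(0,1)$ and $0\le k<t$. Almost surely on the event $\{Z^\lambda_{z_k}>0\}$, we have $X_j\le X^\lambda_j$ for all $k<j\le t$.
\end{lemma}

\begin{lemma}[First step bound \cite{EJS}]\label{lem:exit}
Let $0<\rho<\rho+\eps<1$ and $(m,n)\in\Z^2_{>0}$. Then
\[
\P\big(Z^{\rho+\eps}_{(m,n)}<0\big)\le
\exp\Big\{\frac{\eps^2}{8}\Big(\frac n{\rho^2}-\frac m{(1-\rho)^2}-n\eps\Big)\Big\}.
\]
\end{lemma}

\section{The density of the point to point increments}

Fix $\rho\in(0,1)$ and $t\ge1$. In this section we compute the law of $X=(X_k)_{k\in[t]}$ relative to that of $X^\rho$. For $s\in\R^t$ put $S_0=0$ and $S_k=s_1+\dots+s_k$. Let
\[
W_k=\max_{\pi}\sum_{y\in\pi\setminus\{z_k\}}\check\omega_y,\qquad 0\le k\le t,
\]
where $\pi$ ranges over the up-right paths from $0$ to $z_k$. We will use only that $(W_k)$ is nonnegative and, by \eqref{eq:iid}, independent of $X^\rho$.

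\begin{lemma}\label{lem:f}
With respect to $\mu_\rho^{\otimes t}$, the vector $X$ has the density
\begin{equation}\label{eq:f}
f(s)=\big(\rho(1-\rho)\big)^{-t}\;\E\exp\Big\{\min_{0\le k\le t}(S_k-W_k)-\rho S_t\Big\}.
\end{equation}
The function $\log f$ is $1$-Lipschitz in each coordinate, and
\begin{equation}\label{eq:order}
\partial_1\log f\ge\partial_2\log f\ge\dots\ge\partial_t\log f\qquad\text{almost everywhere.}
\end{equation}
\end{lemma}

\begin{proof}
The vectors $X$ and $X^\rho$ are the same function of the weights of $G^{1,1}$ and of $G^\rho$, respectively, in the triangle $\{|x|\le t\}$. These two weight configurations differ in law only on the axes. The likelihood ratio of $\mathrm{Exp}(1)$ to $\mathrm{Exp}(a)$ at $w$ is $a^{-1}e^{-(1-a)w}$. In the triangle, the weights of $G^\rho$ on the $e_1$-axis add up to $G^\rho_{z_t}$, and those on the $e_2$-axis add up to $G^\rho_{z_0}$. Hence, for bounded measurable $F$,
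\begin{equation}\label{eq:lr}
\E F(X)=\big(\rho(1-\rho)\big)^{-t}\,
\E\Big[F(X^\rho)\exp\big\{-\rho G^\rho_{z_t}-(1-\rho)G^\rho_{z_0}\big\}\Big].
\end{equation}
Read \eqref{eq:dual} as the backward recursion $G^\rho_x=(G^\rho_{x+e_1}\wedge G^\rho_{x+e_2})-\check\omega_x$. Iterating it from the origin up to the antidiagonal gives
\[
0=G^\rho_0=\min_{0\le k\le t}\big(G^\rho_{z_k}-W_k\big).
\]
At $s=X^\rho$ we have $G^\rho_{z_k}=G^\rho_{z_0}+S_k$, so this says that $-G^\rho_{z_0}=\min_k(S_k-W_k)$. The exponent in \eqref{eq:lr} is $-G^\rho_{z_0}-\rho S_t$, which is therefore the exponent in \eqref{eq:f}. Since $(W_k)$ is independent of $X^\rho$, integrating it out proves \eqref{eq:f}.

Clearly $0<f<\infty$. Let $h>0$. If $s_j$ is increased by $h$, the minimum in \eqref{eq:f} increases by an amount in $[0,h]$ and $\rho S_t$ increases by $\rho h$. So $\log f$ changes by at most $h$. In particular it is differentiable almost everywhere. If $s_j$ is increased by $h$ and $s_{j+1}$ is decreased by $h$, where $j<t$, then $S_j$ increases and no other partial sum changes. So $f$ does not decrease, which gives \eqref{eq:order}.
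\end{proof}

\section{Local stationarity}

In this section we prove Theorem \ref{thm:main}. Put $\kappa=\rho\wedge(1-\rho)$. For a nonempty set $A\subset[t]$, denote the fraction of positive increments in $A$ by
\[
p_A=\frac1{|A|}\sum_{j\in A}\mathbf 1\{X_j>0\}.
\]

\subsection{Upper bound on $\dTV(X_K,X^\rho_K)$}

The next result holds for every $t$ and every $\rho\in(0,1)$.

\begin{proposition}\label{prop:tv}
Let $A,K,B\subset[t]$ be nonempty, with $\max A<\min K$ and $\max K<\min B$. Then
\[
\dTV(X_K,X^\rho_K)^2\le\frac{|K|}{\kappa^2}\Big(\E\big[(p_A-\rho)^2\big]+\E\big[(p_B-\rho)^2\big]\Big).
\]
\end{proposition}

\begin{proof}
Let $\nu=\mu_\rho^{\otimes K}$, which is the law of $X^\rho_K$. The density of $X_K$ with respect to $\nu$ is
\[
g(s_K)=\int f(s)\prod_{j\notin K}\mu_\rho(ds_j).
\]
Like $\log f$, the function $\log g$ is finite and $1$-Lipschitz in each coordinate. Put $D_j=(\partial_j\log f)(X)$, so that $|D_j|\le1$. We compute $\E[D_j\mid X_K]$ inside and outside the window $K$.

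For $i\in K$ we may differentiate under the integral, because the difference quotients of $f$ with step at most $1$ are dominated by $2f$. This gives
\begin{equation}\label{eq:in}
\E[D_i\mid X_K]=(\partial_i\log g)(X_K),\qquad i\in K.
\end{equation}
For $j\notin K$ we integrate by parts. By \eqref{eq:mu}, the Lebesgue density $q(s)=f(s)\prod_k\varphi(s_k)$ of $X$ is locally Lipschitz and satisfies
\[
\partial_jq=\big(\partial_j\log f+\rho-\mathbf 1\{s_j>0\}\big)\,q\qquad\text{almost everywhere.}
\]
On almost every line in the $j$th coordinate direction both $q$ and $\partial_jq$ are integrable, so $\int\partial_jq\,ds_j=0$. Integrating also over the other coordinates outside $K$, we get
\begin{equation}\label{eq:out}
\E[D_j\mid X_K]=\P(X_j>0\mid X_K)-\rho,\qquad j\notin K.
\end{equation}

Now fix $i\in K$. By \eqref{eq:order}, almost surely
\[
\frac1{|B|}\sum_{j\in B}D_j\ \le\ D_i\ \le\ \frac1{|A|}\sum_{j\in A}D_j .
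\]
Take conditional expectations and use \eqref{eq:in} and \eqref{eq:out}:
\[
\E[p_B-\rho\mid X_K]\ \le\ (\partial_i\log g)(X_K)\ \le\ \E[p_A-\rho\mid X_K].
\]
The square of the middle term is at most the sum of the squares of the outer terms. By Jensen's inequality,
\begin{equation}\label{eq:fisher}
\int(\partial_i\log g)^2\,g\,d\nu\le\E\big[(p_A-\rho)^2\big]+\E\big[(p_B-\rho)^2\big].
\end{equation}

It remains to pass to total variation. Since $|g-1|=|\sqrt g-1|(\sqrt g+1)$ and $\int g\,d\nu=1$, the Cauchy--Schwarz inequality gives
\[
\dTV(X_K,X^\rho_K)^2=\Big(\frac12\int|g-1|\,d\nu\Big)^2
\le1-\Big(\int\sqrt g\,d\nu\Big)^2=\Var_\nu(\sqrt g).
\]
By the Poincar\'e inequality for $\nu$ (Lemma \ref{lem:poin}),
\[
\Var_\nu(\sqrt g)\le\frac4{\kappa^2}\sum_{i\in K}\int(\partial_i\sqrt g)^2\,d\nu
=\frac1{\kappa^2}\sum_{i\in K}\int(\partial_i\log g)^2\,g\,d\nu .
\]
Inserting \eqref{eq:fisher} completes the proof.
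\end{proof}

\subsection{Upper bound on $\E[(p_A-\rho)^2]$}

From here on $\xi$ is fixed and $\rho=\rho(\xi)$.

\begin{proposition}\label{prop:p}
For each $M>0$ there is $C(\xi,M)<\infty$ with the following property. Let $N\ge1$, $t\ge1$ and $A\subset[t]$ with $|A|\ge N^{2/3}$. Suppose that for every $j\in A$ the points $z_{j-1}$ and $z_j$ are within $\ell^1$-distance $MN^{2/3}$ of $N\xi$. Then
\[
\E\big[(p_A-\rho)^2\big]\le C(\xi,M)\,N^{-2/3}.
\]
\end{proposition}

\begin{proof}
The left side is at most $1$, so we may assume that $N$ is large in terms of $\xi$ and $M$. Let $(m,n)=z_{\min A-1}$. By the hypothesis and \eqref{eq:char},
\begin{equation}\label{eq:mn}
m>0,\qquad n\ge\tfrac12\xi_2N,\qquad \frac n{\rho^2}-\frac m{(1-\rho)^2}\le\frac{M}{\kappa^2}N^{2/3}.
\end{equation}
We claim that, for every $r>0$,
\begin{equation}\label{eq:tail}
\P\big(p_A-\rho>2rN^{-1/3}\big)\le
\exp\Big\{\frac{M}{8\kappa^2}\,r^2-\frac{\xi_2}{16}\,r^3\Big\}+e^{-2r^2}.
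\end{equation}
Put $\eps=rN^{-1/3}$ and $\lambda=\rho+\eps$. If $\lambda\ge1$, the event in \eqref{eq:tail} is empty. Otherwise, by Lemma \ref{lem:comp}, its probability is at most
\[
\P\big(Z^\lambda_{(m,n)}<0\big)+\P\Big(\frac1{|A|}\sum_{j\in A}\mathbf 1\{X^\lambda_j>0\}>\lambda+\eps\Big).
\]
Lemma \ref{lem:exit} and \eqref{eq:mn} bound the first term by the first term of \eqref{eq:tail}. The indicators in the second term are independent with mean $\lambda$, by \eqref{eq:mu} and \eqref{eq:iid}. Hoeffding's inequality bounds that term by $e^{-2|A|\eps^2}\le e^{-2r^2}$. This proves \eqref{eq:tail}.

The right side of \eqref{eq:tail} does not depend on $N$ and is integrable against $r\,dr$. Therefore
\[
\E\Big[\big((p_A-\rho)^+\big)^2\Big]=8N^{-2/3}\int_0^\infty\P\big(p_A-\rho>2rN^{-1/3}\big)\,r\,dr\le C(\xi,M)N^{-2/3}.
\]
For the negative part, reflect the weights in the diagonal. The increments become $(-X_{t+1-j})_{j\in[t]}$, so the fraction of positive increments in $t+1-A$ is a.s.\ $1-p_A$. The set $t+1-A$ satisfies the hypothesis for the direction $(\xi_2,\xi_1)$, whose density is $1-\rho$. Thus the same argument bounds the second moment of $(\rho-p_A)^+$.
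\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\widehat R^c$ has at least one edge. Write $\widehat R^c=[u,v]\cap\Z^2$ with $u,v\in\Z^2$. Then
\[
1\le|v-u|\le c|\xi|N^{2/3}.
\]
For $N$ in a bounded range this keeps $c$ away from zero, and \eqref{eq:main} holds with a large constant. So let $N$ be large in terms of $\xi$.

Take $t=|u|$. The box lies in the triangle $T=\{x\in\Z^2:x\le v,\ x_1+x_2\ge t\}$, whose base consists of the points $z_k$ with $t-v_2\le k\le v_1$. The increments along the base are indexed by
\[
K=\{t-v_2+1,\dots,v_1\},\qquad |K|=|v-u|\le c|\xi|N^{2/3}.
\]
Let $A$ and $B$ be the intervals of $\lceil N^{2/3}\rceil$ integers just before and just after $K$. For $j\in A\cup K\cup B$, the points $z_{j-1}$ and $z_j$ are within distance $2(|K|+|A|)$ of $u$. They are therefore within distance $MN^{2/3}$ of $N\xi$, where $M=3|\xi|+4$. Since $N$ is large, it follows that $A\cup K\cup B\subset[t]$ and $T\subset\Z^2_{>0}$.

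By \eqref{eq:rec}, $H^{N,c}$ is a function of $X_K$ and of the weights in $T$ above its base. Also, $H^{\rho,N,c}$ is the same function of $X^\rho_K$ and of the same weights. These weights are independent of $X_K$ and of $X^\rho_K$. Hence Propositions \ref{prop:tv} and \ref{prop:p} give
\[
\dTV\big(H^{N,c},H^{\rho,N,c}\big)^2\le\dTV(X_K,X^\rho_K)^2
\le\frac{c|\xi|N^{2/3}}{\kappa^2}\cdot2C(\xi,M)N^{-2/3}.
\]
The right side is $c$ times a constant that depends only on $\xi$, which proves \eqref{eq:main}.
\end{proof}

\appendix

\section{Stationarity and monotonicity in last passage percolation}\label{app:lpp}

We prove the lemmas of Section \ref{sec:pre}, following the arguments of \cite{BCS}, \cite{CP} and \cite{EJS} respectively.

\begin{proof}[Proof of Lemma \ref{lem:burke}]
Let $I\sim\mathrm{Exp}(1-\rho)$, $J\sim\mathrm{Exp}(\rho)$ and $w\sim\mathrm{Exp}(1)$ be independent. By the lack of memory property, $I\wedge J$ is $\mathrm{Exp}(1)$ and independent of $I-J$. Exchanging $I\wedge J$ with $w$ shows that
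\begin{equation}\label{eq:flip}
\big(w+(I-J)^+,\ w+(J-I)^+,\ I\wedge J\big)\ \overset{d}{=}\ (I,J,w).
\end{equation}
The lemma holds by construction when $\cY$ runs along the axes. Every other $\cY$ is reached from such a path by finitely many flips, each of which replaces a corner $x+e_2,\,x,\,x+e_1$ by $x+e_2,\,x+e_1+e_2,\,x+e_1$. Consider one flip. Let $I$ and $J$ be the horizontal and vertical increments at the old corner, and let $w=\omega_{x+e_1+e_2}$. This weight is independent of all the variables attached to the old path. By \eqref{eq:rec} and \eqref{eq:dual}, the flip replaces $(I,J)$ by the triple on the left of \eqref{eq:flip}, which consists of the two new increments and $\check\omega_x$. The other variables do not change, so the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Fix $j>k$ and put $x=z_{j-1}$, $y=z_j$. The geodesic $\pi$ of $G^\lambda_x$ begins with $e_1$. Otherwise it would leave the geodesic of $G^\lambda_{z_k}$ at the origin and meet it again later, contrary to uniqueness.

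Let $\gamma$ be the geodesic of $G^{1,1}_y$, and let $w$ be the last common vertex of $\pi$ and $\gamma$. After $w$, the path $\pi$ is strictly above $\gamma$ on each antidiagonal, so it avoids the $e_1$-axis. It avoids the $e_2$-axis because of its first step. So this part of $\pi$ has the same weight in both models, and
\[
G^{1,1}_x-G^{1,1}_w\ge G^\lambda_x-G^\lambda_w .
\]
The weights of $G^\lambda$ dominate those of $G^{1,1}$, so the part of $\gamma$ after $w$ gives
\[
G^{1,1}_y-G^{1,1}_w\le G^\lambda_y-G^\lambda_w .
\]
Subtracting the first inequality from the second gives $X_j\le X_j^\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exit}]
Write $x=(m,n)$. We first derive an identity of Rains \cite{Rains}. For $a,b\in(0,1)$, change the rate of the first $m$ weights on the $e_1$-axis from $a$ to $1-b$. This gives
\begin{equation}\label{eq:rains}
\E e^{(a+b-1)G^{a,b}_x}
=\Big(\frac a{1-b}\Big)^m\,\E e^{(a+b-1)(G^b_x-G^b_{(m,0)})}
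=\Big(\frac a{1-b}\Big)^m\Big(\frac b{1-a}\Big)^n,
\end{equation}
since $G^b_x-G^b_{(m,0)}$ is a sum of $n$ independent $\mathrm{Exp}(b)$ variables by Lemma \ref{lem:burke}.

Put $\delta=\eps/2$, $b=\rho+\delta$ and $a_\pm=1-b\pm\delta$. In passing from $G^{\rho+\eps}$ to either of $G^{a_\pm,b}$, the weights on the $e_2$-axis increase and those on the $e_1$-axis do not. So on $\{Z^{\rho+\eps}_x<0\}$ both new geodesics begin with $e_2$, and consequently $G^{a_+,b}_x=G^{a_-,b}_x$. By the Cauchy--Schwarz inequality and \eqref{eq:rains},
\begin{align*}
\P\big(Z^{\rho+\eps}_x<0\big)^2
&\le\Big(\E e^{\frac\delta2(G^{a_+,b}_x-G^{a_-,b}_x)}\Big)^2
\le\E e^{\delta G^{a_+,b}_x}\;\E e^{-\delta G^{a_-,b}_x}\\
&=\Big(1-\frac{\delta^2}{(1-b)^2}\Big)^m\Big(1+\frac{\delta^2}{\rho(\rho+\eps)}\Big)^n
\le\exp\Big\{\delta^2\Big(\frac n{\rho(\rho+\eps)}-\frac m{(1-\rho)^2}\Big)\Big\}.
\end{align*}
Finally, $\frac1{\rho(\rho+\eps)}=\frac1{\rho^2}-\frac{\eps}{\rho^2(\rho+\eps)}\le\frac1{\rho^2}-\eps$. Taking square roots proves the lemma.
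\end{proof}

\section{The Poincar\'e inequality}

This inequality is classical; see \cite{BL} for the symmetric case. Recall that $\kappa=\rho\wedge(1-\rho)$.

\begin{lemma}\label{lem:poin}
Let $\nu=\mu_\rho^{\otimes d}$ and let $h\in L^2(\nu)$ be locally Lipschitz. Then
\[
\Var_\nu(h)\le\frac4{\kappa^2}\sum_{i=1}^d\int(\partial_ih)^2\,d\nu .
\]
\end{lemma}

\begin{proof}
By the Efron--Stein inequality, the variance under a product measure is at most the sum of the expected variances in the single coordinates. So it is enough to treat $d=1$. Let $\psi=h-h(0)$. For $\beta,R>0$, integration by parts gives
\[
\beta\int_0^R\psi^2e^{-\beta s}\,ds=-\psi(R)^2e^{-\beta R}+2\int_0^R\psi\psi'e^{-\beta s}\,ds .
\]
Drop the boundary term, apply the Cauchy--Schwarz inequality and let $R\to\infty$ to get
\[
\int_0^\infty\psi^2e^{-\beta s}\,ds\le\frac4{\beta^2}\int_0^\infty(\psi')^2e^{-\beta s}\,ds .
\]
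Use this with $\beta=1-\rho$, and its mirror image on the negative half-line with $\beta=\rho$. By \eqref{eq:mu}, we obtain $\Var_{\mu_\rho}(h)\le\int\psi^2\,d\mu_\rho\le4\kappa^{-2}\int(h')^2\,d\mu_\rho$.
\end{proof}

\end{document}
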